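\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\CID}{\mathsf{CID}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tPi}{\tilde{\Pi}}
\allowdisplaybreaks

\begin{document}
\title{The DNA Storage Channel:\\ Second-Order Asymptotics and Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest number of messages that can be stored, at a fixed error probability, in $M$ unordered molecules of length $L=\beta\log M$ that are sampled $\alpha M$ times with replacement and read through a discrete memoryless channel. For every channel and every $(\alpha,\beta)$ with positive capacity $C$, we determine the second-order behavior of this number. For regular parameters its logarithm is $MLC+\kappa M+O(M^{1-\gamma})$, where $\kappa>0$ is explicit and $\gamma>0$. For the remaining, critical, parameters the correction is an explicit nonpositive multiple of $M\sqrt L$, up to $o(M\sqrt L)$. Under two single-letter conditions, which hold for all large $\beta$, we also prove a normal approximation and identify the dispersion. The leading term is a single-letter formula for the capacity at all noise levels. At high noise it is strictly smaller than the expression previously believed to be achievable.
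\end{abstract}

\section{Introduction}

A DNA archive holds a message in a pool of $M$ short molecules. The pool has no order, and the reader sees only noisy copies of randomly chosen molecules. The molecule length $L$ is logarithmic in $M$, and it is $L$ that controls how fast the optimal rate approaches capacity. The gap therefore closes very slowly, and enlarging the pool hardly helps. Capacity alone does not say how much a given pool can hold. This paper determines the terms that follow it.

\subsection{Known Results}

The capacity with noiseless reads was found in \cite{HSRT}. For binary symmetric noise, it was found in a low-noise region by Shomorony and Heckel \cite{SH} for at most one read per molecule, and by Lenz, Siegel, Wachter-Zeh and Yaakobi \cite{LSWY} for multiple reads; see the survey \cite{SHbook}. Weinberger and Merhav \cite{WM} treated a general discrete memoryless channel (DMC) $W$. They considered the rate
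\begin{equation}\label{eq:C1}
C_1=\max_P\sum_{d\ge1}\pi_d\Big(I_d(P)-\frac1\beta\Big),
\end{equation}
where $\pi_d$ is the Poisson probability of $d$ reads, and $I_d(P)$ is the information that $d$ independent readings carry about one letter. They proved a converse which equals $C_1$ for large enough $\beta$ when $W$ has no zero entries, and suggested that $C_1$ is always the capacity. Recently, Liu and Raviv \cite{LR} removed the noise restriction for the binary symmetric channel (BSC) when every molecule is read exactly once. They leave multiple reads and other channels open. A two-stage model is solved in a low-noise region in \cite{GPRK}.

All of these are first-order results. Tight finite-blocklength bounds are posed as an open problem in \cite[Sec.~VII]{WM}, where the rate is controlled only up to terms such as $\log\log M/\log M$. A numerical achievability bound for a channel with insertions and deletions appears in \cite{MLRG}. We know of no earlier second-order converse for noisy reads.

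\subsection{Contributions}

Let $\A(M,\epsilon)$ be the largest size of a code with error probability $\epsilon$. Our results apply to every DMC, including asymmetric ones and ones with zero entries.

\paragraph*{The second-order term}
The parameters determine a threshold $k$. In an optimal random code, the reads of a molecule can be recognized as belonging together when there are more than $k$ of them. Unless this threshold is met with equality, Theorem~\ref{thm:reg} gives $\log\A(M,\epsilon)$ up to $O(M^{1-\gamma})$. The optimal rate is then $C+\kappa/L$, up to an error that is polynomially small in $M$. It approaches capacity from above, and there is no $\log\log M/\log M$ term. The case of equality is Theorem~\ref{thm:crit}, where the correction to the rate is on the scale $1/\sqrt L$ and is nonpositive.

\paragraph*{The dispersion}
Theorem~\ref{thm:disp} proves, under explicit conditions,
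\[
\log\A(M,\epsilon)=MLC+\big(1-(1+\alpha)e^{-\alpha}\big)M+L\sqrt{MV}\,\Phi^{-1}(\epsilon)+o(L\sqrt M).
\]
For four letters, a $1\%$ substitution rate and $\alpha\ge5$, the conditions hold for all $\beta\ge4$.

\paragraph*{The leading term}
The expansions contain the capacity and the strong converse for all parameters. The capacity equals $C_1$ when two reads of a molecule share at least $\log M$ nats, and is smaller otherwise. In particular, the lower bound of \cite[Thm.~5]{WM} does not hold at high noise. Section~\ref{sec:second} explains the discrepancy.

\subsection{Other Related Work}

Normal approximations for DMCs go back to Strassen \cite{St}; see \cite{PPV}, and \cite{TT} for dispersion caused by a random state. The idea of separating far molecules from close ones in a converse is due to \cite{SH} and was developed in \cite{LSWY,WM}. The use of concentration on a single read also appears in \cite{WM}. We combine these with a subsampling argument in the style of channel resolvability \cite{HV}. Our main new device lets heavily read molecules act as free side information about their neighbors. Lemma~\ref{lem:small} exposes a hidden partition block by block, as in the entropy proof of Br\'egman's theorem \cite{Ra}. Recovery of hidden matchings and clusters is studied in \cite{CMK,WH,CW}.

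\subsection{Outline}

Section~\ref{sec:form} defines the model. Section~\ref{sec:second} states the second-order expansions, and Section~\ref{sec:normal} states the normal approximation. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:sum} lists open problems. The proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation Conventions}

Logarithms are natural, $[n]=\{1,\dots,n\}$, and $(n)_j=n!/(n-j)!$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $h_b$ is the binary entropy. The symbols $O_P$ and $o_P$ denote bounds in probability. Implied constants, and the generic constant $c>0$, depend only on $(\alpha,\beta,W,\epsilon)$. Throughout, $M$ is large.

Let $W\colon\cX\to\cY$ be a DMC on finite alphabets, with capacity $C(W)$ and smallest positive entry $w$. Equal rows are interchangeable, so we assume that the rows of $W$ are distinct. Let $W^{\oplus d}$ be the channel that returns $d$ independent readings of one letter, and put $I_d(P)=I(P,W^{\oplus d})$, with $I_0=0$. The information shared by two readings is $\CID(P,W)=2I_1(P)-I_2(P)$, in the notation of \cite{WM}.

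For a molecule $x\in\cX^L$ and reads $y_B=(y_n)_{n\in B}$ in $\cY^L$, we write $W(y_B|x)$ for the product probability, and $Q_P(y_B)=\sum_xP^L(x)W(y_B|x)$. The same symbols are used for single letters.

\subsection{Formulation of the DNA Storage Channel}

Fix $\alpha,\beta>0$ and put
\[
\ell=\log M,\qquad b=1/\beta,\qquad L=\lceil\beta\ell\rceil,\qquad N=\lceil\alpha M\rceil .
\]

\paragraph*{The encoder}
A message is mapped to a codeword $x^M=(x_1,\dots,x_M)$ of molecules $x_m\in\cX^L$.

\paragraph*{The channel}
Indices $U_1,\dots,U_N$ are drawn independently and uniformly from $[M]$. The read $Y_n$ is drawn from $W(\cdot|x_{U_n})$, independently over $n$. The reads of molecule $m$ form its \emph{cluster} $B_m=\{n\colon U_n=m\}$, of size $S_m$. We let $S,S'$ be independent Poisson variables of mean $\alpha$, and $\pi_d=\P[S=d]$.

\paragraph*{The decoder}
The decoder sees only $Y^N$. For $\epsilon\in(0,1)$, let $\A(M,\epsilon)$ be the largest number of messages for which the maximal error probability can be made at most $\epsilon$. Rates are measured in nats per $ML$ letters.

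\section{The Second-Order Term}\label{sec:second}

A cluster of size $d$ can be treated as one object, which costs one index. It can also be treated as $d$ unrelated reads, which cost one index each. The two resulting rates differ by
\[
g_d(P)=d\big(I_1(P)-b\big)-\big(I_d(P)-b\big).
\]
Define the concave functions
\begin{align}
F(P)&=\sum_{d\ge1}\pi_d\min\big\{I_d(P)-b,\ d\,(I_1(P)-b)\big\},\label{eq:F}\\
F_j(P)&=\sum_{1\le d\le j}\pi_d\,d\,\big(I_1(P)-b\big)+\sum_{d>j}\pi_d\big(I_d(P)-b\big),\qquad j\ge1 .\nonumber
\end{align}
Thus $F\le F_j$ for all $j$, and $C_1=\max F_1$. If $\beta C(W)\le1$, the capacity is zero (Appendix~\ref{app:apply}). From now on we assume $\beta C(W)>1$.

\begin{lem}\label{lem:k}
For every $P$, the sequence $g_d(P)$ is convex in $d$, and $g_1=0$. The function $F$ has a unique maximizer $P^*$, and $C:=F(P^*)>0$. The function $F_1$ has a unique maximizer $P^\circ$. There is an integer $k\ge1$ such that $g_d(P^*)<0$ for $1<d<k$, $g_k(P^*)\le0$, and $g_d(P^*)>0$ for $d>k$.
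\end{lem}

We call $(\alpha,\beta,W)$ \emph{critical} if $k\ge2$ and $g_k(P^*)=0$, and \emph{regular} otherwise.

\subsection{Regular Parameters}

Break every cluster of size at most $k$ into single reads, and keep the larger ones whole. The expected number of resulting blocks of size $d$, per molecule, is
\[
\omega_1=\sum_{d\le k}d\pi_d,\qquad \omega_d=0\ \ (2\le d\le k),\qquad \omega_d=\pi_d\ \ (d>k).
\]
Put $\bar\omega=\sum_d\omega_d$, $\bar I=\sum_d\omega_dI_d(P^*)$ and $p=\P[S\le k]$. Then $C=\bar I-\bar\omega b$. To account for the rounding of $L$, let $C_M=\bar I-\bar\omega\ell/L$. This equals $C$ when $\beta\log M$ is an integer.

\begin{thm}\label{thm:reg}
If $(\alpha,\beta,W)$ is regular, there is $\gamma>0$ such that for every $\epsilon\in(0,1)$,
\[
\log\A(M,\epsilon)=MLC_M+\kappa M+O(M^{1-\gamma}),
\]
where
\begin{equation}\label{eq:kappa}
\kappa=1-(1+\alpha)p+\omega_1\log\frac{e\alpha}{\omega_1}>0 .
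\end{equation}
For $k=1$ this is $\kappa=1-(1+\alpha)e^{-\alpha}$.
\end{thm}

\paragraph*{Interpretation}
The leading term charges $\log M$ nats to each block for its unknown origin. This is too much, because different large clusters must come from different molecules, and because the other molecules have at most $k$ reads each. The refund is $\kappa M$. With noiseless reads, a scheme that gives each molecule its own index stores at most $MLC_M+o(M)$ nats, so $\kappa M$ is what indexing loses. The bound is attained by codes with i.i.d.\ letters. Hence no dependence among the molecules gains more than $O(M^{-\gamma})$ nats per molecule.

\paragraph*{Main ideas of the proof}
For achievability, we show that large clusters can be found from the output alone, and that the reads in small clusters are nearly independent in relative entropy. For the converse, the difficulty is that similar molecules make their order partly irrelevant, which could gain a constant per molecule. We sort the molecules of an arbitrary codeword into three classes.
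\begin{itemize}
\item \emph{Isolated} molecules are almost never confused with others, and gain nothing.
\item \emph{Diffuse} molecules lie in clouds that a sparse subsample describes, and carry little information.
\item \emph{Crowded} molecules may gain a small multiple of $L$. With constant probability, however, their neighbors are read so often that they are almost known. The reads of the crowded molecule are then nearly redundant, and this loss outweighs the gain.
\end{itemize}

\subsection{Critical Parameters}

For $\theta\in[0,1]$ put $F^\theta=(1-\theta)F_k+\theta F_{k-1}$ and $\chi(\theta)=\varphi(\Phi^{-1}(\theta))$, with $\chi(0)=\chi(1)=0$. Let $\Theta=\{\theta\colon\max_PF^\theta(P)=C\}$. For $k$ independent readings $Z^k$ of a letter $X$, let
\[
v(P)=\sum_aP(a)\Var\Big[\log\frac{Q_P(Z^k)}{\prod_iQ_P(Z_i)}\,\Big|\,X=a\Big].
\]

\begin{thm}\label{thm:crit}
If $(\alpha,\beta,W)$ is critical, then $\Theta$ is nonempty and compact, and for every $\epsilon\in(0,1)$,
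\[
\log\A(M,\epsilon)=MLC-\pi_k\sqrt{v(P^*)}\,\Big(\max_{\theta\in\Theta}\chi(\theta)\Big)M\sqrt L+o(M\sqrt L).
\]
\end{thm}

At a critical point, the two values of a cluster of size $k$ have equal means and fluctuate on the scale $\sqrt L$. Each such cluster contributes the smaller one. The set $\Theta$ measures how much of this loss can be avoided by perturbing the input type.

\paragraph*{Comparison to previous results}
By the two theorems, $C=\max F$ is the capacity and the strong converse holds. If $\beta\,\CID(P^\circ,W)\ge1$, then $g_d(P^\circ)\ge0$ for all $d$, and so $C=C_1$. Otherwise $F(P^\circ)<F_1(P^\circ)$, and so $C<C_1$. The second case contradicts \cite[Thm.~5]{WM}. The proof of that theorem uses \cite[Prop.~15]{WM}, which bounds the number of index vectors with given counts $s_1,\dots,s_M$ by $N^{|\{m\colon s_m>0\}|}$. The actual number is $N!/\prod_ms_m!$, which is $e^{N\log N-O(N)}$ for bounded counts. The missing factor counts the ways of clustering the reads, and it matters when the output does not reveal the clusters. We use no result of \cite{WM} in our proofs.

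\section{The Normal Approximation}\label{sec:normal}

The dependence on $\epsilon$ enters at the scale $L\sqrt M$. To reach it, we need two conditions. For $\rho\in(0,1)$ define
\[
\psi(\rho)=-\log\sum_{z,z'\in\cY}Q_{P^\circ}(z,z')^{1-\rho}\big(Q_{P^\circ}(z)Q_{P^\circ}(z')\big)^\rho .
\]
Let $d_B(a,a')=-\log\sum_z\sqrt{W(z|a)W(z|a')}$, and
\[
\Psi(t)=\max_{P_{XX'}\colon\E d_B(X,X')\le t}I\big(X,X';\,Z^S,Z'^{S'}\,\big|\,S,S'\big).
\]
Here $Z^S$ and $Z'^{S'}$ are independent readings of $X$ and of $X'$, and $(S,S')$ is independent of $(X,X')$. Finally, put $r_0=0$ and $r_d=I_d(P^\circ)-b$ for $d\ge1$, and let
\[
V=\Var[r_S]-\Cov(r_S,S)^2/\alpha .
\]
Since $r_d$ is bounded and not constant, it is not affine in $d$, and so $V>0$.

\begin{thm}\label{thm:disp}
Assume that
\begin{equation}\label{eq:cond}
\text{\rm(i)}\ \ \beta\psi(\rho)>\rho+\tfrac12\ \text{ for some }\rho\in(0,1),\qquad\quad\text{\rm(ii)}\ \ \Psi\big(\tfrac{3}{2\beta}\big)<2C_1 .
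\end{equation}
Then $k=1$, $P^*=P^\circ$, and for every $\epsilon\in(0,1)$,
\[
\log\A(M,\epsilon)=MLC_M+\big(1-(1+\alpha)e^{-\alpha}\big)M+L\sqrt{MV}\,\Phi^{-1}(\epsilon)+o(L\sqrt M).
\]
For every $\alpha$ and every $W$ with $C(W)>0$, both conditions hold for all large $\beta$.
\end{thm}

\paragraph*{Interpretation}
Condition (i) keeps the expected number of clustering errors below $\sqrt M$. Condition (ii) says that two close molecules carry less than two independent ones, even if their reads are labeled. The dispersion is caused by sampling, since the sequencing noise fluctuates only on the scale $\sqrt{ML}$. This is a second-order counterpart of the outage effect described in \cite{WM}. The covariance term appears because the total number of reads is fixed.

\section{Examples}\label{sec:ex}

For a modulo-additive channel, $P^*$ and $P^\circ$ are uniform by symmetry and uniqueness. The critical values of $\beta$ are then $(d-1)/(dI_1-I_d)$, $d\ge2$, whenever these exceed $1/I_1$. At such values $\Theta=[0,1]$, so $\max_\Theta\chi=1/\sqrt{2\pi}$.

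\paragraph*{The BSC}
Let the crossover probability be $0.05$, and let $u=0.095$ be the probability that two readings differ. The capacity is positive for $\beta>1/I_1\approx2.02$. Put $\beta_2=1/(\log2-h_b(u))\approx2.64$. For $\beta>\beta_2$ we have $C=C_1$ and $\kappa=1-(1+\alpha)e^{-\alpha}$. The converse of \cite{WM} reaches $C_1$ for $\beta\ge2\beta_2$. At $\beta=\beta_2$ the second-order term is
\[
-\frac{\alpha^2e^{-\alpha}}2\sqrt{\frac{u(1-u)}{2\pi}}\,\log\Big(\frac{1-u}u\Big)\,M\sqrt L .
\]
For $1/I_1<\beta<\beta_2$ we have $C<C_1$.

\paragraph*{A four-letter channel}
Let each letter be misread with probability $0.01$, spread equally over the other three letters. Let $\alpha\ge5$ and $\beta\ge4$. Then $\psi(1/2)>0.48$, so (i) holds. Distinct letters have $d_B>2.107$, so the constraint in (ii) forces $\P[X\ne X']\le0.178$. Therefore
\[
\Psi\big(\tfrac3{2\beta}\big)\le H(X,X')\le\log4+h_b(0.178)+0.178\log3<2.06 .
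\]
Also $I_1>1.319$, so $2C_1\ge2(1-e^{-5})(I_1-\frac14)>2.12$, and (ii) holds. For scale, $\beta=4$ and $L=150$ correspond to about $2\cdot10^{16}$ molecules.

\section{Summary and Open Problems}\label{sec:sum}

We have found the second-order behavior of the DNA storage channel wherever its capacity is positive, and its dispersion under \eqref{eq:cond}. The following questions remain.
\begin{enumerate}
\item We have not optimized $\gamma$ in Theorem~\ref{thm:reg}. For small $\beta$, we expect clustering errors to produce a term of order between $L\sqrt M$ and $M$. We have identified neither this term nor the dispersion in that range.
\item If $\Theta=\{0\}$ or $\Theta=\{1\}$, Theorem~\ref{thm:crit} shows only that the correction is $o(M\sqrt L)$.
\item Our converse uses concentration in the Hamming metric. Insertions and deletions would need a substitute for it.
\end{enumerate}

\appendices

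\section{Proofs of the Lower Bounds}\label{app:low}

The auxiliary Lemmas~\ref{lem:kkt}--\ref{lem:gauss} are in Appendix~\ref{app:aux}. Let $\imath=\log[P(Y^N|X^M)/P(Y^N)]$. By Feinstein's lemma \cite{PW}, for every input distribution, every $t$ and every integer $n$, there is a code of size $n$ with maximal error probability at most $\P[\imath\le t]+ne^{-t}$. It thus suffices to bound $\imath$ from below in probability.

Let $\Pi$ be the partition of $[N]$ into nonempty clusters. The \emph{pieces} of a set $B\subseteq[N]$ are its nonempty intersections with the clusters. Keeping only the true index vector in the likelihood gives
\begin{equation}\label{eq:true}
P(Y^N|X^M)\ge M^{-N}\prod_nW(Y_n|X_{U_n}).
\end{equation}

\subsection{Preliminaries: The Visible Partition}

Assume the regular case. Draw all letters i.i.d.\ from $P^*$, and write $Q=Q_{P^*}$ and $I_d=I_d(P^*)$. The \emph{visible partition} $\tPi$ is obtained from $\Pi$ by breaking every cluster of size at most $k$ into singletons. Let $T(\sigma)$ be the number of index vectors with visible partition $\sigma$, so that $P(\sigma)=T(\sigma)M^{-N}$. Put
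\[
Q(y^N|\sigma)=\prod_{B\in\sigma}Q(y_B),\qquad \Delta=\log\frac{P(Y^N)}{P(\tPi)\,Q(Y^N|\tPi)} .
\]
Write $X_B$ for the molecule that produced the block $B\in\tPi$. By \eqref{eq:true},
\begin{equation}\label{eq:ilow}
\imath\ge\sum_{B\in\tPi}\log\frac{W(Y_B|X_B)}{Q(Y_B)}-\log T(\tPi)-\Delta .
\end{equation}
Since $\sum_\sigma P(\sigma)Q(\cdot|\sigma)$ is a probability distribution, $\E e^{-\Delta}\le1$. Hence $\E|\Delta|\le\E\Delta+2$. By Bayes' rule,
\begin{equation}\label{eq:Delta}
\E\Delta=H(\tPi|Y^N)+\E\,D\big(P(\cdot|\tPi)\,\|\,Q(\cdot|\tPi)\big).
\end{equation}

Let $\Lambda(y_B)=Q(y_B)/\prod_{n\in B}Q(y_n)$. For $d$ reads of one molecule, $\log\Lambda$ is a sum of $L$ bounded i.i.d.\ terms, and its mean is $Lg_d(P^*)+(d-1)\ell+O(1)$. Call $B$ \emph{tame} if
\[
\Lambda(y_A)\le M^{|A|-1-\gamma_1}\qquad\text{for all }A\subseteq B\text{ with }2\le|A|\le k .
\]
By regularity and Hoeffding's inequality, we can fix $\gamma_1\in(0,1)$ so that each of the following fails with probability $O(M^{-\gamma_1})$:
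\begin{itemize}
\item a set of at most $k+1$ reads of one molecule is tame;
\item a set of $k+1$ reads of one molecule has $\Lambda\ge M^{k+\gamma_1}$.
\end{itemize}

\subsection{Large Clusters Are Visible and Small Clusters Are Not}

\begin{lem}\label{lem:large}
We have $H(\tPi|Y^N)=O(LM^{1-\gamma_1})$. If $k=1$, $P^*=P^\circ$ and condition {\rm(i)} holds, then $H(\tPi|Y^N)=o(\sqrt M)$.
\end{lem}

\begin{IEEEproof}
Let $\cF$ be the family of $(k+1)$-sets that lie within one cluster. It determines $\tPi$. For any estimate $\hat\cF$ computed from $Y^N$, listing the errors gives
\[
H(\tPi|Y^N)\le O(\ell)\big(1+\E|\cF\triangle\hat\cF|\big).
\]
The expected number of $(k+1)$-sets with $r$ pieces is $O(M^r)$.

Let $\hat\cF$ consist of the tame $(k+1)$-sets with $\Lambda\ge M^{k+\gamma_1}$. A member of $\cF$ is missed with probability $O(M^{-\gamma_1})$. Now let $B$ have pieces $A_1,\dots,A_r$, with $r\ge2$. At any $y_B$ that passes the test, the probability of $Y_B=y_B$ is
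\[
\prod_iQ(y_{A_i})=Q(y_B)\frac{\prod_i\Lambda(y_{A_i})}{\Lambda(y_B)}\le Q(y_B)M^{1-r-\gamma_1}.
\]
So $B$ passes with probability at most $M^{1-r-\gamma_1}$, and $\E|\cF\triangle\hat\cF|=O(M^{1-\gamma_1})$.

For the second claim, let $\hat\cF$ consist of the pairs with $\Lambda\ge M$. By Chernoff's bound, a true pair is missed with probability at most $M^\rho e^{-L\psi(\rho)}$. A false pair passes with probability at most $M^{\rho-1}e^{-L\psi(\rho)}$. Thus $\E|\cF\triangle\hat\cF|=O(M^{1+\rho-\beta\psi(\rho)})$, and this exponent is less than $1/2$.
\end{IEEEproof}

\begin{lem}\label{lem:small}
Let $2\le d\le k$ and $j\le M$. Partition $[dj]$ uniformly at random into blocks of size $d$, and draw the reads of each block independently from $Q$. The divergence $\mathsf D_j$ of the law of these $dj$ reads from the law of $dj$ independent reads is $O(LM^{1-\gamma_1/(2k)})$.
\end{lem}

\begin{IEEEproof}
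Let $\sigma$ be the partition, $Y$ the reads, and $B_1$ the block containing $1$. Put $\lambda=\E\log\Lambda(Y_{B_1})=O(L)$. Then $\mathsf D_j=j\lambda-I(\sigma;Y)$. Given $B_1$, the other reads form the same model with $j-1$ blocks. The chain rule therefore gives
\[
\mathsf D_j-\mathsf D_{j-1}=\lambda-I(B_1;Y).
\]
Let $f(y_B)=\Lambda(y_B)\mathbf 1\{B\text{ tame}\}+1/M$. Let $B'$ be distributed as $B_1$ and independent of $(\sigma,Y)$. By the Donsker--Varadhan inequality,
\[
I(B_1;Y)\ge\E\log f(Y_{B_1})-\log\E f(Y_{B'})\ge\lambda-O(LM^{-\gamma_1})-\log\E f(Y_{B'}).
\]
Suppose that $B'$ meets $r$ blocks of $\sigma$, in the sets $A_1,\dots,A_r$. Conditionally on this,
\[
\E\big[\Lambda(Y_{B'})\mathbf 1\{\text{tame}\}\big]\le\sum_{y_{B'}\text{ tame}}Q(y_{B'})\prod_i\Lambda(y_{A_i}).
\]
The right side is at most $1$ if $r=d$, and at most $M^{d-r-\gamma_1}$ if $r<d$. The probability of meeting exactly $r$ blocks is $O(j^{r-d})$. Hence
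\[
\E f(Y_{B'})\le1+O\big(M^{-\gamma_1}(M/j)^d\big).
\]
It follows that $\mathsf D_j-\mathsf D_{j-1}=O(LM^{-\gamma_1/2})$ for $j\ge M^{1-\gamma_1/(2k)}$. For smaller $j$ we use $\mathsf D_j-\mathsf D_{j-1}\le\lambda$. Summing the increments proves the lemma.
\end{IEEEproof}

\subsection{The Lower Bound of Theorem \ref{thm:reg}}

In the last term of \eqref{eq:Delta}, condition further on the set of reads that lie in clusters of size $d$, for each $d\le k$. By convexity, this can only increase the divergence. The probability of $\Pi$ depends only on its number of blocks, so these sets are partitioned uniformly and independently. The large clusters already have the law $Q$. Lemmas~\ref{lem:large} and~\ref{lem:small} now give $\E|\Delta|=O(LM^{1-\gamma_1/(2k)})$.

Given $U^N$, the sum in \eqref{eq:ilow} has variance $O(L\sum_mS_m^2)$. Its conditional mean is $L\sum_mh(S_m)$, where $h(d)=dI_1$ for $d\le k$ and $h(d)=I_d$ for $d>k$. By Lemma~\ref{lem:samp}(a), the sum is $ML\bar I+O_P(L\sqrt M)$.

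Suppose that $\tPi$ has $j$ large blocks and $n$ singletons. The large blocks come from distinct molecules, and each other molecule has at most $k$ reads. With $[z^n]$ denoting coefficient extraction,
\[
T(\tPi)=(M)_j\;n!\,[z^n]\Big(\sum_{i=0}^k\frac{z^i}{i!}\Big)^{M-j}\le(M)_j\;n!\,\alpha^{-n}(e^\alpha p)^{M-j}.
\]
Here $j=(1-p)M+O_P(\sqrt M)$ and $n=\omega_1M+O_P(\sqrt M)$. Stirling's formula gives
\[
\log T(\tPi)\le\bar\omega M\ell-\kappa M+O_P(L\sqrt M).
\]
So $\imath\ge MLC_M+\kappa M-O_P(LM^{1-\gamma_1/(2k)})$, as required. \hfill$\blacksquare$

\subsection{The Lower Bound of Theorem \ref{thm:disp}}

Jensen's inequality gives $\psi(\rho)\le\rho\,\CID(P^\circ,W)$. So (i) implies $g_2(P^\circ)>0$, and by convexity $g_d(P^\circ)>0$ for all $d\ge2$. Hence $F(P^\circ)=\max F_1\ge\max F$, which gives $P^*=P^\circ$ and $k=1$.

Now $\tPi=\Pi$, and the last term of \eqref{eq:Delta} vanishes. Also $T(\Pi)=(M)_J$, where $J$ is the number of sampled molecules. Put
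\[
\mathsf Z=L\sum_mI_{S_m}-\log(M)_J .
\]
By \eqref{eq:ilow} and Lemma~\ref{lem:large}, $\imath\ge\mathsf Z-O_P(\sqrt{ML})$. Since $J=(1-e^{-\alpha})M+O_P(\sqrt M)$, Stirling's formula gives $\log(M)_J=J\ell-\kappa M+O_P(\sqrt M)$. By Lemma~\ref{lem:samp}(a),
\begin{equation}\label{eq:Z}
\frac{\mathsf Z-MLC_M-\kappa M}{L\sqrt M}\ \Longrightarrow\ \mathcal N(0,V).
\end{equation}
Feinstein's lemma completes the proof. \hfill$\blacksquare$

\subsection{The Lower Bound of Theorem \ref{thm:crit}}

Let $P$ be the maximizing type in Lemma~\ref{lem:gauss}. Draw the molecules independently and uniformly from its type class, and let $\bar Q(y_B)$ be the resulting law of a cluster. Then $\bar Q\le(L+1)^{|\cX|}Q_P$. Summing over all partitions $\sigma$ of $[N]$,
\[
P(Y^N)\le M^{-N}\sum_\sigma\prod_{B\in\sigma}M\bar Q(Y_B).
\]
For a nonempty set $B$ with pieces $A_1,\dots,A_r$, put $W_B=M\bar Q(Y_B)/\prod_i\big(M\bar Q(Y_{A_i})\big)$. The pieces of the blocks of $\sigma$ form a refinement of $\Pi$. Moreover, $\sum_\sigma\prod_{B\in\sigma}W_B\le\prod_B(1+W_B)\le e^{\sum_BW_B}$. Hence
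\[
P(Y^N)\le M^{-N}e^{\sum_BW_B}\prod_m\max_{\sigma_m}\prod_{A\in\sigma_m}M\bar Q(Y_A),
\]
where $\sigma_m$ ranges over the partitions of $B_m$.

Given $U^N$, the pieces of $B$ are independent, so $\E[W_B|U^N]\le M^{1-r}$. At most $(\sum_m2^{S_m})^r/r!$ sets have $r$ pieces. Therefore
\[
\E\Big[\sum_BW_B\,\Big|\,U^N\Big]\le M\exp\Big(\frac1M\sum_m2^{S_m}\Big).
\]
Since $\E2^{S_m}\le e^{N/M}$, this is $O_P(M)$. With \eqref{eq:true} we obtain
\[
\imath\ge\sum_m\min_{\sigma_m}\sum_{A\in\sigma_m}\Big(\log\frac{W(Y_A|X_m)}{Q_P(Y_A)}-\ell\Big)-O_P(M\log L).
\]
The $m$th term is $O(LS_m)$, and its law is the same for all molecules of type $P$. By Lemma~\ref{lem:samp}(b,c), the sum is $M\underline\Upsilon(P)+O_P(L\sqrt M)$, with $\underline\Upsilon$ as in Lemma~\ref{lem:gauss}. That lemma completes the proof. \hfill$\blacksquare$

\section{Proofs of the Upper Bounds}\label{app:up}

\subsection{Reduction to Mutual Information}

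In the \emph{Poisson model}, the number of reads is Poisson with mean $\alpha M$. The $S_m$ are then independent copies of $S$. Let $\mathcal I$ be the maximal mutual information in that model. We claim that
\begin{equation}\label{eq:red}
\log\A(M,\epsilon)\le\mathcal I+O(L^{3/2}\sqrt M).
\end{equation}
This is the standard blowing-up argument \cite{AD}, applied to whole reads.

Given the codeword, the $N$ reads are i.i.d. Enlarge each decision region by allowing $t=\lceil\sqrt{N\log N}\rceil$ reads to be changed. By the bounded-differences inequality \cite{BLM}, each enlarged region has probability at least $1-1/N$ under its own codeword. Every output lies in at most $(N|\cY|^L)^t$ enlarged regions. Fano's inequality for lists, together with $\log\A(M,\epsilon)\le NL\log|\cY|$, gives
\[
\log\A(M,\epsilon)\le I(X^M;Y^N)+O(tL).
\]
One read changes the mutual information by at most $L\log|\cY|$. So passing to the Poisson model costs $O(L\sqrt M)$, and \eqref{eq:red} follows.

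\subsection{A Single-Molecule Bound}

A \emph{splitting rule} with threshold $k$ maps a molecule and its $d$ reads to a partition of these reads, and keeps them in one block whenever $d>k$. For $d\ge1$, let $\nu_d$ be a nonnegative symmetric function on $(\cY^L)^d$. Assume that $\|\nu\|:=\sum_d\frac1{d!}\sum_{y^d}\nu_d(y^d)$ is finite. If a molecule $x$ is read $S$ times and the rule returns $\sigma$, put
\[
\Gamma(x)=\E\sum_{B\in\sigma}\log\frac{\alpha^{|B|}W(Y_B|x)}{M\nu_{|B|}(Y_B)} .
\]

\begin{prop}\label{prop:main}
For all $k\ge1$ and $c_0>0$ there is $\zeta>0$ such that the following holds for large $M$. If $\Gamma\ge c_0L$ and $\Gamma(x)\le\Gamma$ for all $x\in\cX^L$, then
\[
\mathcal I\le M\big(\Gamma+\|\nu\|-\alpha\big)+Me^{-\zeta L}.
\]
\end{prop}

\begin{IEEEproof}
\emph{Step 1: Constants.} We choose the following, in order.
\begin{itemize}
\item Let $\eta=c_0/(4\alpha)$. Choose $\rho_0>0$ so that a Hamming ball of radius $\rho_0L$ in $\cX^L$ has at most $e^{\eta L}$ points.
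\item Choose $D>k$ so that the maximum-likelihood estimate of any letter from $D$ readings errs with probability at most $\rho_0/2$. This is possible because the rows of $W$ are distinct. Let $\hat x(y_B)$ be the letterwise estimate from $D$ reads, with ties broken in a fixed order.
\item Let $c_1=\pi_D/4$, $c_2=c_1/4$, $\tau=\min\{c_2c_0/(16\alpha),\,b/4\}$ and $\theta=e^{-2\tau L}$.
\item Let $\tW=(1-\delta)W+\delta/|\cY|$. Choose $\delta>0$ so small that, for vectors of length $L$, we have $W\le e^{\tau L}\tW$ everywhere, and $\tW\le e^{\tau L}W$ wherever $W>0$.
\end{itemize}

Fix a codeword. Write $W_m=W(\cdot|x_m)$ and $\tW_m=\tW(\cdot|x_m)$, and let $\P_m,\E_m$ refer to a read $Y\sim W_m$. For $\mathcal A\subseteq[M]$ put $t_{\mathcal A}=\sum_{m\in\mathcal A}\tW_m$, and let $t=t_{[M]}$. For nonempty $\mathcal A$ and $\mathcal A'$, changing one letter of $y$ changes $\log(t_{\mathcal A}/t_{\mathcal A'})(y)$ by at most $2\log(|\cY|/\delta)$. The bounded-differences inequality gives a constant $\zeta_0\in(0,\tau]$ such that
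\begin{equation}\label{eq:conc}
\P_m\Big[\Big|\log\frac{t_{\mathcal A}}{t_{\mathcal A'}}-\E_m\log\frac{t_{\mathcal A}}{t_{\mathcal A'}}\Big|>\frac{\tau L}2\Big]\le2e^{-\zeta_0L}.
\end{equation}

\emph{Step 2: A sparse subsample.} Call $m$ \emph{light at $y$} if $\tW_m(y)\le\theta^3t(y)$. Let $s(y)$ be the sum of $\tW_m(y)$ over the light $m$. We claim that there is a set $\cS$ with $1\le|\cS|\le2\theta M$ and
\begin{equation}\label{eq:sub}
s(y)\le\theta t(y)+2t_\cS(y)/\theta\qquad\text{for all }y .
\end{equation}
Include each $m$ in $\cS$ independently with probability $\theta$. If $s(y)>\theta t(y)$, then every light term is at most $\theta^2s(y)$. By Chernoff's bound, $t_\cS(y)<\theta s(y)/2$ then has probability at most $e^{-1/(8\theta)}$. This is doubly exponentially small in $L$, so a union bound over $y$ applies. The size condition holds with probability at least $1/2-o(1)$. This proves the claim.

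\emph{Step 3: Three classes.} Call $m$ \emph{diffuse} if $\E_m\log(t/t_\cS)\le5\tau L$. Let $\cD$ be the set of diffuse molecules, and $\cR=[M]\setminus\cD$. For $m\in\cR$, define the gain on the support of $W_m$ by
\[
G_m(y)=\log\frac{\sum_{m'\in\cR}W_{m'}(y)}{W_m(y)}\in[0,cL].
\]
If $m$ is not light at $y$, then $G_m(y)\le2\tau L+3\log(1/\theta)=8\tau L$.

For $m\in\cR$, \eqref{eq:conc} shows that $t_\cS\le\theta^2t$ with $\P_m$-probability at least $1-2e^{-\zeta_0L}$. On this event, \eqref{eq:sub} gives $s\le3\theta t$. Since $\sum_yt(y)=M$,
\begin{equation}\label{eq:light}
\sum_{m\in\cR}\P_m[m\text{ is light at }Y]\le2Me^{-\zeta_0L}+e^{\tau L}\sum_{y\colon s(y)\le3\theta t(y)}s(y)\le5Me^{-\zeta_0L}.
\end{equation}

Call $m\in\cR$ \emph{isolated} if $\cR=\{m\}$ or $\E_m\log(t_{\cR\setminus\{m\}}/\tW_m)<-4\tau L$. Call it \emph{crowded} otherwise. For an isolated $m$, \eqref{eq:conc} gives $G_m\le e^{2\tau L}t_{\cR\setminus\{m\}}/\tW_m\le e^{-\tau L}$, except with probability $2e^{-\zeta_0L}$. In summary,
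\begin{equation}\label{eq:gain}
\E_mG_m\le
\begin{cases}
cLe^{-\zeta_0L},&m\text{ isolated},\\
8\tau L+cL\,\P_m[m\text{ is light at }Y],&m\text{ crowded}.
\end{cases}
\end{equation}

\emph{Step 4: Hubs.} Toss an independent fair coin for each $m\in\cR$. Call $m$ a \emph{hub} if its coin shows heads, $S_m=D$, and $\hat x(Y_{B_m})$ is within distance $\rho_0L$ of $x_m$. In the Poisson model these events are independent. By Markov's inequality, each has probability at least $c_1$. Let $\cH$ be the set of hubs.

Call a crowded $m$ \emph{covered} if its coin shows tails, $\cH$ is nonempty, and
\begin{equation}\label{eq:cover}
\E_m\log(\tW_m/t_\cH)\le5\tau L .
\end{equation}
The expectation here is over a fresh read, with $\cH$ fixed. Being covered is thus independent of the reads of $m$, and a hub is never covered.

We claim that each crowded $m$ is covered with probability at least $c_2$. For each $y$, the ratio $R(y)=t_{\cH\setminus\{m\}}(y)/t_{\cR\setminus\{m\}}(y)$ lies in $[0,1]$ and has mean at least $c_1$ over $\cH$. So, with probability at least $c_1/2$, we have $\E_mR\ge c_1/2$. In that case $\P_m[R\ge c_1/4]\ge c_1/4$, and \eqref{eq:conc} forces $\E_m\log R\ge-\tau L$. Since $m$ is crowded, \eqref{eq:cover} follows whenever the coin of $m$ shows tails. This proves the claim.

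\emph{Step 5: A reference measure.} Give the decoder the reads of $\cD$ and the reads of $\cR$ as two separate lists. This can only increase the mutual information. We describe the law of a list by a \emph{density} $q$, meaning that $y^n$ has mass $q(y^n)/n!$. The two lists are independent Poisson processes with intensities $\lambda_\cD=\alpha\sum_{m\in\cD}W_m$ and $\lambda_\cR=\alpha\sum_{m\in\cR}W_m$. Their joint density is $e^{-\alpha M}$ times the product of the intensities at the reads. The mutual information is at most the largest divergence, over codewords, of this law from any fixed measure of mass at most $1$. We take a product $q_\cD q_\cR$.

For $q_\cD$, choose a size uniformly from $1,\dots,\lfloor2\theta M\rfloor$, and choose that many molecules $x'$ uniformly. Then draw a Poisson process with intensity $\sum_{x'}\tW(\cdot|x')$. Keeping only the term that corresponds to $\cS$,
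\[
q_\cD(y^n)\ge e^{-O(\theta ML)}\prod_it_\cS(y_i).
\]

For $q_\cR$, let $\bar W(\cdot|y_B)$ be the average of $\tW(\cdot|x')$ over the ball of radius $\rho_0L$ around $\hat x(y_B)$. For a family $\sigma$ of blocks of reads, put $h_\sigma=e^{-\tau L}\sum_{B\in\sigma\colon|B|=D}\bar W(\cdot|y_B)$. Define
\[
q_\cR(y^n)=e^{-M\|\nu\|-Me^{-\tau L}}\sum_{E\subseteq[n]}\ \sum_\sigma\ \prod_{B\in\sigma}M\nu_{|B|}(y_B)\prod_{i\in E}h_\sigma(y_i).
\]
Here $\sigma$ ranges over the partitions of $[n]\setminus E$ with at most $M$ blocks of size $D$. Summing first over the reads in $E$ gives a factor of at most $\exp(Me^{-\tau L})$. By the exponential formula for set partitions, the remaining sum is at most $e^{M\|\nu\|}$. So $q_\cR$ has mass at most $1$. Neither reference measure depends on the codeword.

We bound $q_\cR$ from below by a single term. Let $E$ be the set of reads of the covered molecules. Let $\sigma$ be obtained by applying the splitting rule to every other molecule of $\cR$. Since $D>k$, every hub gives a block of $\sigma$, and $\sigma$ has at most $M$ blocks of size $D$. Hence $h_\sigma\ge e^{-(\tau+\eta)L}t_\cH$.

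\emph{Step 6: Summation.} The divergence is now at most
\[
M(\|\nu\|-\alpha)+O(MLe^{-\tau L})+\sum_m\Gamma_m ,
\]
where $\Gamma_m$ is the expected contribution of the reads of $m$.

A read of a diffuse molecule contributes $\log(\lambda_\cD/t_\cS)\le\log\alpha+\tau L+\log(t/t_\cS)$. So $\Gamma_m\le\alpha(6\tau L+\log\alpha)\le\Gamma$.

For $m\in\cR$ we have $\lambda_\cR=\alpha e^{G_m}W_m$ on the support of $W_m$. Given that $m$ is not covered, it therefore contributes $\Gamma(x_m)+\alpha\E_mG_m$. For an isolated $m$, \eqref{eq:gain} then gives $\Gamma_m\le\Gamma+O(Le^{-\zeta_0L})$.

Given that $m$ is covered, each of its reads contributes
\[
\log\frac{\lambda_\cR}{h_\sigma}\le\log\alpha+G_m+(\eta+2\tau)L+\log\frac{\tW_m}{t_\cH}.
\]
By \eqref{eq:cover}, the molecule then contributes at most
\[
\alpha\big((\eta+7\tau)L+\log\alpha\big)+\alpha\E_mG_m\le\Gamma-c_0L/2+\alpha\E_mG_m .
\]
So for a crowded $m$, Step~4 and \eqref{eq:gain} give
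\[
\Gamma_m\le\Gamma-c_2c_0L/2+8\alpha\tau L+O(L)\,\P_m[m\text{ is light at }Y].
\]
By the choice of $\tau$, the two middle terms have a nonpositive sum. Summing over $m$ and using \eqref{eq:light} proves the proposition, with any $\zeta<\zeta_0$.
\end{IEEEproof}

\subsection{The Upper Bounds of Theorems \ref{thm:reg} and \ref{thm:crit}}\label{app:apply}

\paragraph*{Regular parameters}
Split clusters of size at most $k$ into singletons, and take $\nu_d=d!\,\omega_dQ_{P^*}$. Then $\|\nu\|=\bar\omega$ and $\sum_dd\omega_d=\alpha$. By Lemma~\ref{lem:kkt}, for every $x$,
\[
\Gamma(x)\le\Gamma:=L\bar I-\bar\omega\ell+\alpha\log\alpha-\sum_{d\colon\omega_d>0}\omega_d\log(d!\,\omega_d).
\]
Since $d!\,\omega_d=\alpha^de^{-\alpha}$ for $d>k$, direct substitution gives $\Gamma+\|\nu\|-\alpha=LC_M+\kappa$. Proposition~\ref{prop:main}, with $c_0=C/2$, and \eqref{eq:red} give the upper bound of Theorem~\ref{thm:reg}.

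It remains to check that $\kappa>0$. Put $\mu=\omega_1/p=\E[S\,|\,S\le k]$. The law of $S$ given $S\le k$ has divergence $-\log p$ from the law of $S$. Among laws of mean $\mu$, this divergence is minimized by a Poisson law. So $\mu\log(\mu/\alpha)-\mu+\alpha\le-\log p$, which gives $\kappa\ge1-p+p\log p-\omega_1\log p>0$.

\paragraph*{Critical parameters}
Let $\nu_d$ be the average of $Q_P$ over all types $P$ of length $L$, so that $\|\nu\|=e-1$. Use the rule of Lemma~\ref{lem:gauss}. If $x$ has type $P$, then $\Gamma(x)\le\Upsilon(P)+O(\log L)$. Proposition~\ref{prop:main}, \eqref{eq:red} and Lemma~\ref{lem:gauss} give the upper bound of Theorem~\ref{thm:crit}.

\paragraph*{Zero capacity}
Suppose that $\beta C(W)\le1$. Split clusters of size at most an arbitrary $k$ into singletons. Let $\nu_1=Q_P$ for a capacity-achieving $P$. For $d\ge2$, let $\nu_d$ be the output law of the uniform input. Then $\Gamma(x)\le\P[S>k]L\log|\cX|+O(1)$. Every $c_0>0$ therefore allows $\Gamma=c_0L$ when $k$ is large, and so $\log\A(M,\epsilon)=o(ML)$. \hfill$\blacksquare$

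\subsection{The Upper Bound of Theorem \ref{thm:disp}}

Here $N$ is fixed, $Q=Q_{P^\circ}$ and $I_d=I_d(P^\circ)$. We use the following standard bound \cite{PPV}. Let $P_x$ be the output law of a codeword, and let $q$ be a fixed law. If $\P[\log(P_x/q)\le t]\ge\epsilon+\delta$ for every codeword, then the code has at most $e^t/\delta$ words. By \eqref{eq:Z}, it suffices to show that $\log(P_x/q)\le\mathsf Z+o_P(L\sqrt M)$, uniformly over the codewords of a subcode that contains a $1/(2M)$ fraction of the code.

\paragraph*{Pairing}
Call two molecules \emph{close} if the sum of $d_B$ over their positions is at most $\frac32\ell$. In each codeword choose a maximal family of disjoint close pairs, say $K$ of them. Reorder the molecules so that the $M'=M-2K$ unpaired ones come first, followed by the pairs. Let $P_m$ be the type of $x_m$.

Choose $\eta_M\to0$ so slowly that $\|P-P^\circ\|_1\ge\eta_M/2$ implies $F_1(P)\le C_1-L^{-1/2}/\eta_M$. This is possible because $P^\circ$ is the unique maximizer of the continuous function $F_1$. Call a codeword \emph{balanced} if $\sum_{m\le M'}\|P_m-P^\circ\|_1\le\eta_MM$. Pass to a subcode in which $K$ is constant, and in which either all codewords are balanced or none is.

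\paragraph*{The reference law}
Reveal $U_n$ to the decoder whenever $U_n>M'$. Under $q$, the indices are uniform, and the reads of the unpaired molecules and of the pairs are drawn independently as follows.
\begin{itemize}
\item The cluster of an unpaired molecule has law $\hat Q$. Here $\hat Q=Q$ in the balanced case. Otherwise $\hat Q$ is the average of $Q_P$ over all types $P$.
\item The reads of a pair have law $\check Q$. This is the average, over all joint types, of the output law for inputs that are i.i.d.\ according to that joint type.
\end{itemize}
Let $J'$ and $J''$ be the numbers of sampled unpaired and paired molecules. There are $(M')_{J'}$ index vectors with the true clusters and the revealed values. Hence
\[
\log\frac{P_x}q\le\sum_{m\le M'}\log\frac{W(Y_{B_m}|x_m)}{\hat Q(Y_{B_m})}
+\sum_{\text{pairs}}\log\frac{W(Y_{B_m}|x_m)W(Y_{B_{m'}}|x_{m'})}{\check Q(Y_{B_m},Y_{B_{m'}})}+G-\log(M')_{J'},
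\]
where
\[
G=\sum_{n\colon U_n\le M'}\log\frac{\sum_{m\le M'}W(Y_n|x_m)}{W(Y_n|x_{U_n})} .
\]
No two unpaired molecules are close, so their Bhattacharyya coefficients are at most $M^{-3/2}$. Since $\log(1+\sum_iz_i)\le\sum_i\sqrt{z_i}$, we get $\E G\le N\cdot M\cdot M^{-3/2}=O(\sqrt M)$.

With probability tending to one, $M-J\ge Me^{-\alpha}/2$. On this event, the inequality $(n)_j\ge(n/e)^j$ gives
\[
\frac{(M)_J}{(M')_{J'}}=\frac{M!/M'!}{(M-J)_{2K-J''}}\le M^{J''}e^{cK}.
\]
Therefore, on the same event,
\[
\log(P_x/q)\le\mathsf Z+G+\sum_{m\le M'}\xi_m+\sum_{\text{pairs}}\xi_{mm'},
\]
where
\begin{align*}
\xi_m&=\log\frac{W(Y_{B_m}|x_m)}{\hat Q(Y_{B_m})}-LI_{S_m},\\
\xi_{mm'}&=\log\frac{W(Y_{B_m}|x_m)W(Y_{B_{m'}}|x_{m'})}{\check Q(Y_{B_m},Y_{B_{m'}})}-\sum_{i\in\{m,m'\}}\big(LI_{S_i}-\ell\,\mathbf 1\{S_i>0\}\big)+c .
\end{align*}

\paragraph*{The pairs}
The joint type of a close pair satisfies the constraint in $\Psi(\frac3{2\beta})$, and there are polynomially many joint types. By Lemma~\ref{lem:samp}(b) and condition (ii),
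\[
\E\xi_{mm'}\le L\big(\Psi(\tfrac3{2\beta})-2C_1\big)+O(\log L)\le-cL .
\]
Also $|\xi_{mm'}|=O(L(1+S_m+S_{m'}))$. By Lemma~\ref{lem:samp}(c), the sum over the pairs has variance $O(KL^2)$. Its mean is at most $-cKL$, so it is at most $O_P(L)$, uniformly in $K$.

\paragraph*{The unpaired molecules}
In the balanced case, Lemmas~\ref{lem:kkt} and~\ref{lem:samp}(b) give $\E\xi_m\le O(L/M)$. By the second part of Lemma~\ref{lem:kkt},
\[
\E[\xi_m^2\,|\,S_m=d]\le cd^2\big(L^2\|P_m-P^\circ\|_1^2+L\big).
\]
By Lemma~\ref{lem:samp}(c), $\sum_m\xi_m$ has variance $o(ML^2)$. So this sum is at most $o_P(L\sqrt M)$.

In the other case, $\E\xi_m\le L(F_1(P_m)-C_1)+O(\log L)$. At least $\eta_MM/4$ unpaired molecules have $\|P_m-P^\circ\|_1\ge\eta_M/2$. So the sum has mean at most $-M\sqrt L/4+O(M\log L)$. Since $|\xi_m|=O(LS_m)$, its variance is $O(ML^2)$. It is therefore negative with probability tending to one. This proves the upper bound.

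\paragraph*{Large $\beta$}
Condition (i) holds for large $\beta$, because two readings are dependent under $P^\circ$, and so $\psi(1/2)>0$. For (ii), note that $d_B>0$ off the diagonal. By compactness, $\Psi(t)\to\Psi(0)=\max_P\E I_{S+S'}(P)$ as $t\to0$. We have $I_{d+d'}\le I_d+I_{d'}$, and the inequality is strict for $d=d'=1$ whenever $I_1>0$. Thus $\Psi(0)<2\max_P\E I_S(P)$, and the right side is the limit of $2C_1$ as $\beta\to\infty$. \hfill$\blacksquare$

\section{Auxiliary Results and Proofs}\label{app:aux}

\subsection{The Threshold and the Optimal Input}

\begin{IEEEproof}[Proof of Lemma \ref{lem:k}]
For independent readings $Z_1,Z_2,\dots$ of one letter,
\[
g_{d+1}-2g_d+g_{d-1}=I(Z_d;Z_{d+1}|Z^{d-1})\ge0\qquad(d\ge2).
\]
Suppose that two letters in the support of $P$ can produce a common output. Then the input remains uncertain with positive probability. Since the rows are distinct, the inequality is strict for every $d$. If there are no such letters, then $I_d=H(P)$ and $g_d=(d-1)(I_1-b)$.

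We have $F(P)>0$ if and only if $I_1(P)>b$. So $C>0$, and every maximizer has $I_1>b$. If $F$ had two maximizers, each concave term of \eqref{eq:F} would be affine on the segment between them. For large $d$, the $d$th minimum equals $I_d-b$ on the whole segment, and $I_d(P)\to H(P)$. Then $H$ would be affine on the segment, which is false. The same argument applies to $F_1$.

Finally, $g_d(P^*)\to\infty$, because $I_d\le\log|\cX|$. Let $k$ be the largest $d$ with $g_d(P^*)\le0$. The sign pattern follows from the first paragraph.
\end{IEEEproof}

Convexity also gives
\begin{equation}\label{eq:convex}
g_j(P)\le\frac{j-1}{d-1}\,g_d(P)\qquad(1\le j\le d,\ d\ge2).
\end{equation}
In particular, there is one neighborhood of $P^*$ on which $g_d>0$ for all $d>k$. Near $P^*$ we therefore have $F=F_k$ in the regular case, and $F=\min\{F_k,F_{k-1}\}$ in the critical case. These functions are concave, so $P^*$ is also their unique maximizer.

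\begin{lem}\label{lem:kkt}
In the regular case, every $a\in\cX$ satisfies
\[
\sum_{d\colon\omega_d>0}\omega_dD\big(W^{\oplus d}(\cdot|a)\,\|\,Q_{P^*}\big)\le\bar I .
\]
Moreover, $|\log(W^{\oplus d}(z^d|a)/Q_{P^*}(z^d))|\le cd$ whenever $W^{\oplus d}(z^d|a)>0$.
\end{lem}

\begin{IEEEproof}
The distribution $P^*$ achieves the capacity of the channel that picks $d$ with probability $\omega_d/\bar\omega$ and applies $W^{\oplus d}$. The first claim is the Kuhn--Tucker condition for this channel \cite{PW}. In particular, the divergence is finite for some $d\ge|\cY|$. So some letter $a'$ with $P^*(a')>0$ can produce every output that $a$ can. Then $Q_{P^*}(z^d)\ge P^*(a')w^d$ on the support of $W^{\oplus d}(\cdot|a)$, which gives the second claim.
\end{IEEEproof}

\subsection{Sums over the Sample}

\begin{lem}\label{lem:samp}
The following hold when $N=\lceil\alpha M\rceil$.
\begin{enumerate}
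\item[(a)] For bounded $h$, the variable $M^{-1/2}\sum_m(h(S_m)-\E h(S))$ converges in law to a centered normal variable of variance $\Var h(S)-\Cov(h(S),S)^2/\alpha$.
\item[(b)] For $m\ne m'$, we have $\E h(S_m,S_{m'})=\E h(S,S')+O(1/M)$, uniformly over functions $h$ bounded by a fixed polynomial.
\item[(c)] Fix a codeword and disjoint groups $i$ of one or two molecules. Let $\xi_i$ be a function of the clusters of group $i$, whose total size is $n_i$. Suppose that, for all values of the cluster sizes, the conditional mean of $\xi_i^2$ is at most $v_i(1+n_i)^2$. Then $\Var\sum_i\xi_i=O(\sum_iv_i)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Part (a) is the central limit theorem for occupancy counts \cite{Mo,QR}. Part (b) follows by comparing the multinomial and Poisson mass functions. For (c), apply the Efron--Stein inequality \cite{BLM} to the independent pairs $(U_n,Y_n)$. Compare the sum with the sum obtained by deleting read $n$. Only the term of the group containing $U_n$ changes. So the variance is at most $4\sum_iv_i\E[n_i(1+n_i)^2]$.
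\end{IEEEproof}

\subsection{One Molecule at a Critical Point}

Let a molecule $x$ of type $P$ be read $S$ times. The \emph{value} of a partition $\sigma$ of its reads is $\sum_{B\in\sigma}j(B)$, where
\[
j(B)=\log\frac{W(Y_B|x)}{Q_P(Y_B)}-\ell .
\]
Consider the rule that splits the reads into singletons if $S<k$, keeps them whole if $S>k$, and takes the smaller of these two values if $S=k$. Let $\Upsilon(P)$ be the expected value under this rule. Let $\underline\Upsilon(P)$ be the expectation of the minimal value over all partitions.

\begin{lem}\label{lem:gauss}
In the critical case, $\Theta$ is nonempty and compact, and
\[
\max_{P\text{ \rm a type}}\Upsilon(P)=LC-\pi_k\sqrt{Lv(P^*)}\max_{\theta\in\Theta}\chi(\theta)+o(\sqrt L).
\]
A maximizing type satisfies $\underline\Upsilon(P)=\Upsilon(P)-o(\sqrt L)$.
\end{lem}

\begin{IEEEproof}
We have $\E j(B)=L(I_{|B|}(P)-b)+O(1)$. At a position where $x$ has the letter $a$, all probabilities of $d$ readings that occur here lie in $[P(a)w^d,1]$. Since $u\log^3(1/u)$ is bounded on $(0,1]$ and vanishes as $u\to0$, we obtain three facts. First, $\Var j(B)=O(L|B|^2)$, uniformly in $P$. Second, for fixed $d$, the third absolute moments of the single-letter terms sum to $O(L)$. Third, $v(P)$ is continuous.

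When $S=k$, the value of the singletons minus the value of the whole cluster is a constant plus a sum of $L$ independent terms. Its mean is $Lg_k(P)+O(1)$, and its variance is $Lv(P)$. Replace these terms by normal ones, using Lindeberg's method with smoothing at the scale $L^{1/3}$. This changes the expected positive part by $O(L^{1/3})$.

For a standard normal $\mathsf G$ and $s\ge0$, we have $\E[u+s\mathsf G]_+=\max_\theta\{\theta u+s\chi(\theta)\}$. Also $F^\theta=F_k-\theta\pi_kg_k$. Hence, uniformly in $P$,
\begin{equation}\label{eq:Ups}
\Upsilon(P)=\min_{\theta\in[0,1]}\big\{LF^\theta(P)-\pi_k\sqrt{Lv(P)}\,\chi(\theta)\big\}+O(L^{1/3}).
\end{equation}
Since $P^*$ is the unique maximizer of $\min_\theta F^\theta$, the maximizers of \eqref{eq:Ups} converge to $P^*$. We may therefore replace $v(P)$ by $v(P^*)$, at a cost of $o(\sqrt L)$. We may also maximize over all distributions instead of types, at a cost of $O(\log L)$. This is because moving the input by $t$ in total variation changes any mutual information by at most $t\log|\cX|+h_b(t)$.

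The expression in braces is now concave in $P$. It is convex in $\theta$, because $\chi$ is concave. By the minimax theorem, its max--min equals
\[
\min_\theta\big\{L\,\mathsf m(\theta)-\pi_k\sqrt{Lv(P^*)}\,\chi(\theta)\big\},\qquad\mathsf m(\theta)=\max_PF^\theta(P).
\]
The function $\mathsf m$ is continuous, and $\min\mathsf m=C$, again by the minimax theorem. So $\Theta$ is nonempty and compact, and the minimizers above approach $\Theta$. This proves the first formula.

For the second claim, note that a partition of $d$ reads into blocks of sizes $d_i$ has mean value
\[
L\Big(d(I_1-b)-\sum_ig_{d_i}\Big)+O(d).
\]
By Lemma~\ref{lem:k} and \eqref{eq:convex}, for all $P$ near $P^*$ and all $d$, the sum $\sum_ig_{d_i}$ is maximized by a partition that the rule allows. For fixed $d$, every partition that the rule does not allow is worse by a positive constant.

Let $\Xi_d$ be the value under the rule minus the minimal value, given $S=d$. For fixed $d$, this gap and the variance bound give $\E\Xi_d=O(1)$, with a constant that depends on $d$. For all $d$,
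\[
\E\Xi_d\le2\sum_{B\subseteq[d]}\sqrt{\Var j(B)}+O(d)=O(2^dd\sqrt L).
\]
Dominated convergence gives $\sum_d\pi_d\E\Xi_d=o(\sqrt L)$.
\end{IEEEproof}

\end{document}
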